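\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\p}{\mathbb P}
\newcommand{\Hl}{\mathcal H}
\newcommand{\Gls}{\mathcal G_*}
\newcommand{\Glo}{\mathcal G_\circ}
\newcommand{\Jls}{\mathcal J_*}
\newcommand{\Jlo}{\mathcal J_\circ}
\newcommand{\Jl}{\mathcal J}
\newcommand{\Kl}{\mathcal K}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Tl}{\mathcal T}
\newcommand{\Zl}{\mathcal Z}
\newcommand{\hh}{\mathfrak h}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\ev}{ev}
\newcommand{\Birp}{\Bir_\R(\p^2)}
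\newcommand{\Autp}{\Aut_\R(\p^2)}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The real plane Cremona group has a unique finest splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zimmermann decomposed the real plane Cremona group as an amalgam $\Gls*_\Hl\Glo$. We prove that none of these three groups splits further, that this is the only amalgam whose factors do not split, and that in any other decomposition the amalgamated subgroup contains a conjugate of $\Hl$. More strongly, every action of one of the three groups on a finite-dimensional CAT(0) cube complex is locally elliptic. The same holds for the plane Cremona group over an algebraically closed field.
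\end{abstract}

\maketitle

\section{Introduction}

Let $\Bir_k(\p^2)$ be the group of birational self-maps of the projective plane over a field $k$. We say that a group \emph{splits} if it is an HNN extension or a non-trivial amalgam $A*_CB$, where non-trivial means $A\neq C\neq B$. Cornulier proved that $\Bir_k(\p^2)$ does not split when $k$ is algebraically closed: in each of its actions on a complete real tree, every element has a fixed point \cite[Appendix]{CL13}.

Over $\R$ the situation is different. Consider the quadratic involutions
\[\sigma\colon[x:y:z]\mapsto[xz:yz:x^2+y^2],\qquad \tau\colon[x:y:z]\mapsto[yz:xz:xy].\]
Let $\Jls\subset\Birp$ be the stabiliser of the pencil of lines through $[0:0:1]$, and $\Jlo$ the stabiliser of the pencil of conics through $[1:\pm i:0]$ and $[0:1:\pm i]$. Put
\[\Gls=\gen{\Autp,\Jls},\qquad \Glo=\gen{\Autp,\Jlo},\qquad \Hl=\gen{\Autp,\sigma}.\]
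The first two groups generate $\Birp$ by a theorem of Blanc and Mangolte \cite{BM14}. Zimmermann \cite[Theorem 1.1]{Z21} proved that $\Hl=\Gls\cap\Glo$ is proper in both, and that
\begin{equation}\label{eq:Z}
\Birp=\Gls*_\Hl\Glo.
\end{equation}
Splittings and quotients onto free products have also been constructed over many other fields \cite{LZ20,Sch22,BFSZ}. These are existence results. They do not tell whether \eqref{eq:Z} can be refined, or how it relates to the other decompositions of $\Birp$. We answer both questions.

\begin{theorem}\label{thm:main}
None of the groups $\Gls$, $\Glo$, $\Hl$ splits. Moreover, for any non-trivial amalgam $\Birp=A*_CB$ the following hold.
\begin{enumerate}
\item The group $C$ contains a conjugate of $\Hl$.
\item If neither $A$ nor $B$ splits, or if $C$ is conjugate to a subgroup of $\Hl$, then the amalgam is \eqref{eq:Z}, up to conjugation and exchange of the factors.
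\item Suppose that one of $A,B,C$ does not split or, more generally, that $C$ is conjugate to a subgroup of $\Gls$ or $\Glo$. Then, up to conjugation and exchange of the factors, either
\[\Hl\subseteq C\subsetneq\Glo,\qquad A=\Gls*_\Hl C,\qquad B=\Glo,\]
or the same holds with $\Gls$ and $\Glo$ interchanged.
\end{enumerate}
\end{theorem}

The hypotheses in (2) and (3) cannot be removed, see Remark~\ref{rmk:sharp}.

The first assertion comes from a fixed point theorem that reaches beyond trees. Complete real trees and finite-dimensional CAT(0) cube complexes, with their $\ell^1$-metric, are examples of complete connected median spaces of finite rank. An action is \emph{locally elliptic} if every finitely generated subgroup fixes a point.

\begin{theorem}\label{thm:median}
Let $\Gamma$ be one of $\Gls$, $\Glo$, $\Hl$, or $\Bir_k(\p^2)$ with $k$ algebraically closed. Every isometric action of $\Gamma$ on a complete connected median space of finite rank is locally elliptic.
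\end{theorem}

The last case extends Cornulier's theorem from rank one to all finite ranks. In the real case, it follows that the Bass--Serre tree of \eqref{eq:Z} detects every finitely generated subgroup that any such action detects:

\begin{corollary}\label{cor:universal}
A finitely generated subgroup of $\Birp$ fixes a point in every isometric action of $\Birp$ on a complete connected median space of finite rank if and only if it is conjugate to a subgroup of $\Gls$ or $\Glo$.
\end{corollary}

For the uniqueness statements we also need to know which maps lie in $\Hl$.

\begin{theorem}\label{thm:H}
A map $g\in\Birp$ lies in $\Hl$ if and only if the multiplicities of its real base-points, infinitely near ones included, add up to $\deg(g)-1$.
\end{theorem}

From earlier work on $\Birp$ we use \eqref{eq:Z} and the abelianisation theorem \cite{Z18}, \cite[Theorem 1.3]{Z21}. The latter says that the abelianisation is a surjection $\Phi\colon\Birp\to\bigoplus_{(0,1]}\Z/2\Z$ that is trivial on $\Gls$ and surjective on $\Jlo$.

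Our proof of Theorem~\ref{thm:median} applies Helly's theorem to fixed sets, as Serre does for trees \cite{Ser} and Varghese for cube complexes \cite{Var}. Fixed point theorems in finite dimension were known for other groups that act on infinite-dimensional cube complexes, such as Thompson's group $V$ \cite{Gen19}. Here finite rank enters through commuting elementary transformations of conic bundles: without a fixed point, they would produce infinitely many pairwise transverse halfspaces.

\section{Fixed points in median spaces}\label{sec:median}

In this section we set up the fixed point criteria.

\subsection{Median spaces of finite rank}

A metric space is \emph{median} if, for all $x,y,z$, the three metric intervals $[x,y]$, $[y,z]$, $[z,x]$ have exactly one common point $m(x,y,z)$. The map $m$ makes the space a median algebra. In any median algebra one puts $[x,y]=\{z\mid m(x,y,z)=z\}$, and a subset is \emph{convex} if it contains the interval between any two of its points. Intervals are convex. A \emph{halfspace} is a convex set $\hh$ whose complement $\hh^*$ is convex. Two halfspaces are \emph{transverse} if each side of one meets each side of the other. The \emph{rank} is the supremum of the $n$ such that $\{0,1\}^n$ embeds as a median subalgebra.

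We use the following facts, for which see also \cite[\S2.1]{Fio18}. The first three hold in every median algebra.
\begin{itemize}
\item[(M1)] Finitely many pairwise intersecting convex sets have a common point \cite[Theorem 2.2]{Rol}.
\item[(M2)] Two disjoint convex sets are separated by a halfspace \cite[Theorem 2.7]{Rol}.
\item[(M3)] The rank is the maximal number of pairwise transverse halfspaces \cite[Proposition 6.2]{Bow13}.
\item[(M4)] A complete connected median space of finite rank has a bi-Lipschitz equivalent CAT(0) metric that is invariant under all isometries \cite{Bow16}. So a group of isometries with a bounded orbit fixes a point.
\item[(M5)] A group with property (T) has bounded orbits on every median space \cite[Theorem 1.2]{CDH}.
\end{itemize}

Throughout Sections~\ref{sec:median} and~\ref{sec:groups}, a group $\Gamma$ acts by isometries on a complete connected median space $X$ of rank $r<\infty$. We call a subgroup of $\Gamma$ \emph{elliptic} if its action is locally elliptic.

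\begin{lemma}\label{lem:basic}
Every subgroup of $\Gamma$ isomorphic to $\PSL_3(k)$, for a field $k$, is elliptic. If $\Gamma$ has an elliptic normal subgroup with locally finite quotient, then $\Gamma$ is elliptic.
\end{lemma}
\begin{proof}
A finitely generated subgroup of $\PSL_3(k)$ lies in the image of the elementary group $\mathrm{EL}_3(R)$ of a finitely generated subring $R\subset k$. This group has property (T) \cite[Theorem 1.1]{EJ}, and we apply (M5) and (M4).

In the second claim, a finitely generated subgroup of $\Gamma$ meets the normal subgroup in a subgroup of finite index. The latter is finitely generated, so it fixes a point, and (M4) applies.
\end{proof}

\begin{lemma}\label{lem:power}
If an isometry $g$ of $X$ fixes $a$ and $b$, then $g^{r!}$ fixes $[a,b]$ pointwise.
\end{lemma}
\begin{proof}
Let $x\in[a,b]$ and $x_n=g^{n\cdot r!}x\in[a,b]$. Let $\hh$ be a halfspace that contains exactly one of $a,b$. By (M3), two of $\hh,g\hh,\dots,g^r\hh$ are not transverse. They intersect, and so do their complements, so one contains the other. Hence $g^{r!}\hh\subseteq\hh$ or $g^{r!}\hh\supseteq\hh$, and the indicator function of $\hh$ is monotone along $(x_n)$. For any other halfspace this function is constant along $(x_n)$.

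By (M2) we get $x_n\in[x_0,x_{n+1}]$ for all $n\geq0$, so $d(x_0,x_n)=n\,d(x_0,x_1)$. As $[a,b]$ is bounded, $x_1=x_0$.
\end{proof}

\subsection{Convex fixed sets}

An elliptic subgroup need not fix a point of $X$, so we enlarge the space. On the set of finite subsets $F\subset\Gamma$, choose an ultrafilter containing $\{F\mid g\in F\}$ for every $g\in\Gamma$. Let $\widehat X$ be the set of families $(x_F)$ of points of $X$, modulo equality almost everywhere. It is a median algebra on which $\Gamma$ acts by automorphisms. Finitely many equalities and inequalities between points hold in $\widehat X$ if and only if they hold for almost all $F$. So $\widehat X$ has rank at most $r$, and Lemma~\ref{lem:power} holds in $\widehat X$ for all $g\in\Gamma$.

From now on, convex sets and halfspaces are taken in $\widehat X$, and $\Fix(A)$ is the fixed set in $\widehat X$ of a subgroup $A\subseteq\Gamma$. Then
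\[A\text{ is elliptic}\iff\Fix(A)\neq\emptyset.\]
Indeed, if $A$ is elliptic, take $x_F$ fixed by $F\cap A$. Conversely, if $A$ fixes $(x_F)$, then any finite subset of $A$ fixes almost all $x_F$.

\begin{definition}
A group is \emph{$\Q$-generated} if it is generated by homomorphic images of $(\Q,+)$. A triple $(B,A,B')$ of subgroups is a \emph{corner} if $A$ is generated by two $\Q$-generated subgroups, one contained in $B$ and the other in $B'$. A \emph{square} is a cyclically ordered quadruple of subgroups in which any three consecutive terms form a corner.
\end{definition}

Connected Lie groups and divisible abelian groups are $\Q$-generated.

\begin{lemma}\label{lem:convex}
Let $A$ and $A_i$, $i\in I$, be $\Q$-generated subgroups of $\Gamma$.
\begin{enumerate}
\item The set $\Fix(A)$ is convex.
\item If all the groups $\gen{A_i,A_j}$ are elliptic, then so is $\gen{A_i\mid i\in I}$.
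\item If $A$ is elliptic and $(B,A,B')$ is a corner, then every convex set meeting $\Fix(B)$ and $\Fix(B')$ meets $\Fix(A)$.
\item If a halfspace $\hh$ and its complement both meet $\Fix(A)$, then $A$ preserves $\hh$.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $A$ is generated by $r!$-th powers of its elements, so (1) follows from Lemma~\ref{lem:power}. In (2) we may assume that $I$ is finite and apply (M1). For (3), apply (M1) to the given convex set and the fixed sets of the two subgroups generating $A$.

For (4), pick $a\in\hh^*$ and $b\in\hh$ fixed by $A$. A point $x$ lies in $\hh$ if and only if $m(a,b,x)$ does. By (1) we have $m(a,b,gx)=g\,m(a,b,x)=m(a,b,x)$ for $g\in A$.
\end{proof}

\begin{lemma}\label{lem:diagonal}
If any two consecutive terms of a square in $\Gamma$ generate an elliptic group, then so do all four terms.
\end{lemma}
\begin{proof}
The fixed set of each term is convex and meets those of its two neighbours. By Lemma~\ref{lem:convex}(3) it meets that of the opposite term. Now use Lemma~\ref{lem:convex}(2).
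\end{proof}

\begin{lemma}\label{lem:many}
Let $I$ be infinite, and let $A$, $A_i$ and $A_{ij}=A_{ji}$ be elliptic $\Q$-generated subgroups of $\Gamma$, for $i\neq j$ in $I$. Suppose that $(A_i,A,A_j)$ and $(A,A_i,A_{ij})$ are corners for all $i\neq j$. Then $\gen{A,A_i}$ is elliptic for some $i$.
\end{lemma}
\begin{proof}
Otherwise (M2) gives halfspaces with $\Fix(A_i)\subseteq\hh_i$ and $\Fix(A)\subseteq\hh_i^*$. By Lemma~\ref{lem:convex}(3), the first corner shows that $\hh_i$ misses $\Fix(A_j)$, and the second that $\hh_i^*$ misses $\Fix(A_{ij})$. So the fixed sets of $A,A_i,A_j,A_{ij}$ lie respectively in $\hh_i^*\cap\hh_j^*$, $\hh_i\cap\hh_j^*$, $\hh_i^*\cap\hh_j$, $\hh_i\cap\hh_j$. The $\hh_i$ are thus pairwise transverse, contradicting (M3).
\end{proof}

\section{The groups $\Hl$, $\Gls$ and $\Glo$}\label{sec:groups}

\subsection{Quadratic maps}\label{ssec:quadratic}

In this subsection $k$ is $\R$ or an algebraically closed field. We write $P=\Aut_k(\p^2)=\PSL_3(k)$ and $o=[0:0:1]$. A \emph{pair} is a set of two geometric points that is defined over $k$. There are two types: a pair is \emph{split} if both points are $k$-rational, and \emph{non-real} otherwise.

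A \emph{model} is a Hirzebruch surface $S$ with a birational map to $\p^2$ that sends its ruling to the pencil of lines through $o$, taken up to isomorphism. The stabiliser of this pencil acts on the set of models. If $Z\subset S$ is a pair lying on two distinct fibres, we denote by $S_Z$ the model obtained by the elementary transformations at its two points.

For a model $S\simeq\F_1$, let $A_S\subset\Bir_k(\p^2)$ be the group $\Aut_k(S)$, or its identity component as a Lie group if $k=\R$. Let $S_0$ be the blow-up of $o$ and $A_0=A_{S_0}$. Then $A_0$ is $U\rtimes\GL_2(k)$, respectively $U\rtimes\GL_2^+(\R)$, where $U$ consists of the maps $[x:y:z]\mapsto[x:y:z+ax+by]$.

A pair $Z$ on $S\simeq\F_1$ is \emph{admissible} if it lies on two distinct fibres and misses the exceptional section. Then $S_Z\simeq\F_1$, and $S$ is recovered from $S_Z$ by means of an admissible pair $Z^*$. The group $A_S$ is transitive on the admissible pairs of each type. Therefore
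\begin{equation}\label{eq:orbit}
\text{if }S=gS_0,\text{ then }S_Z=g\alpha\rho S_0\text{ for some }\alpha\in A_0,
\end{equation}
where $\rho=\sigma$ if $Z$ is non-real and $\rho=\tau$ if $Z$ is split. In particular, $g\alpha$ conjugates $\gen{A_0,\rho A_0\rho}$ to $\gen{A_S,A_{S_Z}}$.

Two admissible pairs $Z,Z'$ are \emph{independent} if the blow-up of $S$ in $Z\cup Z'$ is a del Pezzo surface of degree $4$. For $S=S_0$, this means that $o,Z,Z'$ are five points, no three of them collinear. The same del Pezzo surface is the blow-up of $S_Z$ in $Z^*\cup Z'$, so $Z^*$ and $Z'$ are admissible and independent on $S_Z$. We put $S_{ZZ'}=(S_Z)_{Z'}=(S_{Z'})_Z$.

\begin{lemma}\label{lem:square1}
If $Z,Z'$ are independent, then $(A_S,A_{S_Z},A_{S_{ZZ'}},A_{S_{Z'}})$ is a square.
\end{lemma}
\begin{proof}
By symmetry it suffices to check the corner at $A_S$, and we may assume that $S=S_0$. Let $T_Z\subset A_0$ be the subgroup fixing both points of $Z$, or its identity component if $k=\R$. It is isomorphic to $(k^*)^2$, $\R_{>0}^2$ or $\CC^*$, hence divisible, and it lies in $A_{S_Z}$.

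The images of $T_Z$ and $T_{Z'}$ in $\GL_2$ are connected Cartan subgroups without a common eigenline over $\bar k$. So they generate $\GL_2(k)$, respectively $\GL_2^+(\R)$. Moreover, $T_Z$ and $T_{Z'}$ contain homologies with centre $o$ and the same ratio $\neq1$, whose axes are the distinct lines spanned by $Z$ and $Z'$. The quotient of these homologies is a non-trivial element of $U$. Since the linear group is transitive on $U\setminus\{1\}$, we get $\gen{T_Z,T_{Z'}}=A_0$.
\end{proof}

\begin{lemma}\label{lem:side}
Let $\rho=\tau$, or let $k=\R$ and $\rho=\sigma$. If $\gen{P,\rho}\subseteq\Gamma$, then $\gen{A_0,\rho A_0\rho}$ is elliptic.
\end{lemma}
\begin{proof}
On $S=S_0$, choose infinitely many pairwise independent pairs $Z_i$ of the type corresponding to $\rho$. By \eqref{eq:orbit}, the groups of the models $S_{Z_i}$ and $S_{Z_iZ_j}$ are conjugate in $\Gamma$ to $A_0\subset P$. They are thus elliptic by Lemma~\ref{lem:basic}. By Lemmas~\ref{lem:square1} and~\ref{lem:many}, some $\gen{A_0,A_{S_{Z_i}}}$ is elliptic, and this group equals $\gen{A_0,\rho A_0\rho}$.
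\end{proof}

\begin{proposition}\label{prop:tau}
We have $\gen{P,\tau}=\gen{P,\tau A_0\tau}$. This group is elliptic whenever it is contained in $\Gamma$.
\end{proposition}
\begin{proof}
Let $A_1,A_2,A_3$ be the three conjugates of $A_0$ under permutations of the coordinates. Any two of them together contain all elementary matrices, so they generate $P$. The permutations commute with $\tau$, so $\gen{P,\tau A_0\tau}=\gen{P,\tau P\tau}$. This group contains $\tau=\alpha(\tau\alpha\tau)\alpha$, where $\alpha=[z-x:z-y:z]$.

The groups $B_i=\gen{A_i,\tau A_i\tau}$ are elliptic by Lemma~\ref{lem:side}. For $i\neq j$, both $(B_i,P,B_j)$ and $(B_i,\tau P\tau,B_j)$ are corners. Given a halfspace, one of its sides meets two of the three sets $\Fix(B_i)$. By Lemma~\ref{lem:convex}(3), this side meets both $\Fix(P)$ and $\Fix(\tau P\tau)$. So these two convex sets cannot be separated, and they intersect by (M2).
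\end{proof}

\subsection{The groups $\Hl$ and $\Gls$}

From now on $k=\R$. We use the coordinates $\zeta=(x+iy)/z$ and $\bar\zeta=(x-iy)/z$, in which $\sigma$ is $\zeta\mapsto1/\bar\zeta$. Let $M\simeq\PGL_2(\CC)$ be the subgroup of $\Birp$ formed by the M\"obius transformations of $\zeta$. Its stabiliser of $\infty$ lies in $P$, and its stabiliser of $0$ lies in $\sigma P\sigma$. Any two point stabilisers generate $M$. Hence
\[\Hl=\gen{P,M}=\gen{P,\sigma P\sigma},\]
and $\Hl$ is $\Q$-generated.

\begin{proposition}\label{prop:H}
If $\Hl\subseteq\Gamma$, then $\Hl$ is elliptic.
\end{proposition}
\begin{proof}
The group $B=\gen{A_0,\sigma A_0\sigma}$ is elliptic by Lemma~\ref{lem:side}. It is normalised by the stabiliser of the set $\{0,\infty\}$ in $M$. For $u\neq v$ in $\p^1(\CC)$, choose $\mu\in M$ with $\mu(\infty)=u$ and $\mu(0)=v$. Then $P_u=\mu P\mu^{-1}$ depends only on $u$, and $B_{uv}=\mu B\mu^{-1}$ only on $\{u,v\}$.

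The group $M$ is generated by the three copies of $\CC^*$ that fix two of the points $0,1,\infty$. Any two of them lie in a common $P_u$. So $M$ is elliptic by Lemma~\ref{lem:convex}(2).

The triple $(P_u,M,P_v)$ is a corner. So is $(M,P_u,B_{uv})$, because $P$ is generated by the translations, which lie in $M$, and by $U\subset B$. By Lemma~\ref{lem:many}, some $\gen{M,P_u}$ is elliptic, and this group is $\Hl$.
\end{proof}

\begin{proposition}\label{prop:Gstar}
If $\Gamma=\Gls$, then $\Gamma$ is elliptic.
\end{proposition}
\begin{proof}
We first recall why $\Gls=\gen{P,\sigma,\tau}$. In the coordinates $s=y/x$ and $w=z/x$ we have $\Jls=\PGL_2(\R(s))\rtimes\PGL_2(\R)$. The subgroup $\gen{P\cap\Jls,\sigma,\tau}$ surjects onto $\PGL_2(\R)$. It contains $w\mapsto w+1$, and $w\mapsto q(1,s)/w$ for every non-degenerate real binary quadratic form $q$. The quotients of the polynomials $q(1,s)$ generate $\R(s)^*$, so this subgroup is $\Jls$.

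For a model $S\simeq\F_1$, let $N_S$ be generated by $A_S$ and all $A_{S_Z}$ with $Z$ admissible. Given $Z$, choose $Z'$ independent of $Z$ and of the other type. By transitivity, $N_S=\gen{A_S,A_{S_Z},A_{S_{Z'}}}$. This is the group generated by the whole square of Lemma~\ref{lem:square1}, since each term of a square lies in the group generated by its two neighbours. The same square generates $N_{S_Z}$, so $N_{S_Z}=N_S$. In particular, $\sigma$ normalises $N=N_{S_0}$. By \eqref{eq:orbit} and Lemmas~\ref{lem:side} and~\ref{lem:diagonal}, the group $N$ is elliptic.

Any two of $P$, $\sigma A_0\sigma$, $\tau A_0\tau$ lie in one of the elliptic groups $\Hl$, $\gen{P,\tau}$, $N$. By Lemma~\ref{lem:convex}(2), the group $\gen{P,N}$ that they generate is elliptic. So is its conjugate $\gen{\sigma P\sigma,N}$. Applying the same lemma to $P$, $\sigma P\sigma$, $N$, we find that $\gen{\Hl,N}$ is elliptic. It contains $\tau$ by Proposition~\ref{prop:tau}, so it equals $\Gls$.
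\end{proof}

\subsection{The group $\Jlo$}\label{ssec:J}

In this subsection and the next, $\Gamma=\Glo$.

If two non-real pairs $Z,Z'\subset\p^2$ span distinct lines, we write $\pi_{ZZ'}$ for the pencil of conics through them. The group $P$ is transitive on such couples $(Z,Z')$. Let $Z_0=\{[1:\pm i:0]\}$ and $t=\zeta\bar\zeta$. In the coordinates $(\zeta,\bar\zeta)$, a non-real pair off the line $z=0$ has the form $Z=\{(u,\bar v),(v,\bar u)\}$ with $u\neq v$ in $\CC$. Then
\begin{equation}\label{eq:pencil}
\pi_{Z_0Z}\text{ is given by }t\circ\mu,\qquad\text{where }\mu(\zeta)=\frac{\zeta-u}{\zeta-v}.
\end{equation}
So $\Jlo$ is conjugate under $M$ to the stabiliser $\Jl$ of the pencil given by $t$, and $\Glo=\gen{\Hl,\Jl}$.

We recall the structure of $\Jl$; compare \cite{Z18}. Its action on the $t$-line preserves $[0,\infty]$, the set over which the conics have real points. So $\Jl$ is generated by $\sigma$, the homotheties $\zeta\mapsto\lambda\zeta$ with $\lambda>0$, and the subgroup $\Kl$ that fixes $t$. Over $\CC(t)$ the generic conic is the projective line with coordinate $\zeta$, and the Galois involution sends $\zeta$ to $t/\zeta$. By Hilbert's Theorem 90, $\Kl$ consists of the homographies of $\zeta$ given by the non-zero elements of the ring
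\[\Lambda=\left\{F_{a,b}=\begin{pmatrix}a&bt\\ \bar b&\bar a\end{pmatrix}\ \middle|\ a,b\in\CC[t]\right\}.\]
Here the bar conjugates coefficients, and $\det F_{a,b}=a\bar a-tb\bar b\in\R[t]$.

Let $\Ll\subset\Kl$ be the subgroup given by the matrices whose determinant has no non-real zero. For $p\in\CC\setminus\R$, evaluating these matrices at $t=p$ defines a homomorphism $\ev_p\colon\Ll\to\PGL_2(\CC)$. Let $g_p\in\Kl$ be given by $F_{t-p,0}$, that is,
\[g_p\colon\zeta\mapsto\frac{t-p}{t-\bar p}\,\zeta.\]
The $g_p$ commute with each other. The reflection $\zeta\mapsto\bar\zeta$, which is given by $F_{0,1}$ and lies in $\Ll$, conjugates $g_p$ to $g_{\bar p}=g_p^{-1}$.

\begin{lemma}\label{lem:L}
Let $p,q\in\CC\setminus\R$ with $q\neq p,\bar p$.
\begin{enumerate}
\item We have $\Ll\subset\Hl$.
\item The homomorphism $(\ev_p,\ev_q)\colon\Ll\to\PGL_2(\CC)^2$ is surjective.
\item The group $\Kl$ is generated by $\Ll$ and all the $g_p$. If $F\in\Lambda$ and the only non-real zeros of $\det F$ are simple zeros at $p$ and $\bar p$, then $F$ gives an element of $\Ll g_p\Ll$.
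\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $F=F_{a,b}\neq0$. If $\det F$ is constant, then $a$ is constant and $b=0$. Suppose that $\det F$ has a real zero $s$, and put $F'=F_{a(s),b(s)}$. Then $F-F'\in(t-s)\Lambda$ and $\det F'=|b(s)|^2(s-t)$. If $b(s)=0$, then $a(s)=0$ and $t-s$ divides $F$. Otherwise $F'$ divides $t-s$, and hence $F$, on the left in $\Lambda$. By induction on $\deg\det F$, the group $\Ll$ is generated by the maps
\[\zeta\mapsto\zeta\,\frac{a+b\bar\zeta}{\bar a+\bar b\zeta},\qquad (a,b)\in\CC^2\setminus\{0\}.\]
If $ab=0$, this map is linear. Otherwise, up to similarities on both sides, it is $\phi(\zeta)=\zeta(1+\bar\zeta)/(1+\zeta)$. With $w=1/(1+\zeta)$ we have
\[\frac1{\phi(\zeta)-1}=\frac{\bar w}{1-w-\bar w},\]
so $\phi\in MPM\subset\Hl$.

(2) Let $\mathfrak g\subseteq\mathfrak{sl}_2(\CC)^2$ be the set of tangent vectors at the identity to smooth curves lying in the image. It is a real vector space stable under the adjoint action of the image, hence a Lie algebra. Put $\mathbf i=F_{i,0}$, $\mathbf j=F_{0,1}$ and $\mathbf k=F_{0,i}$. The curves $1+\varepsilon\mathbf i$, $1+\varepsilon\mathbf j$, $1+\varepsilon\mathbf k$ lie in $\Ll$, and
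\[[\mathbf i,\mathbf j]=2\mathbf k,\qquad[\mathbf i,\mathbf k]=-2\mathbf j,\qquad[\mathbf j,\mathbf k]=-2t\,\mathbf i.\]
So $\mathfrak g$ contains the values of $\R[t]\mathbf i+\R[t]\mathbf j+\R[t]\mathbf k$ at $(p,q)$. At each of $p$ and $q$ the three matrices form a basis of $\mathfrak{sl}_2(\CC)$, and the evaluation $\R[t]\to\CC^2$ is onto. Hence $\mathfrak g=\mathfrak{sl}_2(\CC)^2$. The image is therefore an open subgroup of a connected group, so it is everything.

(3) Suppose that $\det F$ vanishes at $p$. By (2), there is $F'\in\Lambda$, whose determinant has no non-real zero, such that the first row of $F'F$ vanishes at $p$. Then $F'F=F_{t-p,0}F''$ with $F''\in\Lambda$. The non-real zeros of $\det F''$ are those of $\det F$ with $p$ and $\bar p$ removed once. Both claims follow.
\end{proof}

Let $D$ be the subgroup generated by all homomorphic images of $\Q$ in $\Ll$. It is normal in $\Ll$ and contains the group $R$ of rotations $\zeta\mapsto e^{i\theta}\zeta$. Put $D_p=g_pDg_p^{-1}$ and $D_{pq}=g_pD_qg_p^{-1}=D_{qp}$. All these groups are elliptic, by Lemma~\ref{lem:L}(1) and Proposition~\ref{prop:H}.

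\begin{lemma}\label{lem:square2}
If $q\neq p,\bar p$, then $(D,D_p,D_{pq},D_q)$ is a square. Moreover, $\ev_p(D)=\PGL_2(\CC)$.
\end{lemma}
\begin{proof}
Let $\Ll_p\subset\Ll$ be the stabiliser of $0\in\p^1(\CC)$ for the action through $\ev_p$. It is defined by $b(p)=0$. Conjugation by $g_p^{-1}$ keeps $a$ and the determinant, and replaces $b$ by $b(t-\bar p)/(t-p)$. Hence $\Ll_p\subseteq g_p\Ll g_p^{-1}$. So the group $E_p$ generated by all images of $\Q$ in $\Ll_p$ lies in $D\cap D_p$.

The group $E_q$ is normal in $\Ll_q$ and contains $R$. By Lemma~\ref{lem:L}(2) we have $\ev_p(\Ll_q)=\PGL_2(\CC)$. This group is simple, so $\ev_p(E_q)=\PGL_2(\CC)$.

A non-trivial image of $\Q$ in $\PGL_2(\CC)$ fixes a point of $\p^1(\CC)$. Indeed, it permutes the one or two fixed points of any of its non-trivial elements, and it has no subgroup of index $2$. So every image of $\Q$ in $\Ll$ is conjugate under $E_q$ to a subgroup of $E_p$. Therefore $D=\gen{E_p,E_q}$, and $(D_p,D,D_q)$ is a corner. The other three corners are conjugates of this one, with $p$, $q$ or both replaced by their complex conjugates.
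\end{proof}

\begin{proposition}\label{prop:J}
The group $\Jl^+=\gen{D,D_p\mid p\in\CC\setminus\R}$ is normal in $\Jl$ and elliptic.
\end{proposition}
\begin{proof}
The homothety of ratio $\lambda$ and the involution $\sigma$ normalise $\Ll$, and hence $D$. They conjugate $g_p$ to $g_{\lambda^2p}$ and to an element of $g_{1/p}R$, respectively. So they normalise $\Jl^+$.

By Lemma~\ref{lem:square2} we have $\Ll=D\Ll_p$. As $\Ll_p$ normalises $D$ and $D_p$, the group $\Ll$ normalises $\gen{D,D_p}$. Conjugating by $\zeta\mapsto\bar\zeta$ gives
\begin{equation}\label{eq:conj}
\gen{D,D_p}=\gen{D,D_{\bar p}}=g_p^{-1}\gen{D_p,D}g_p.
\end{equation}
For $q\neq p,\bar p$, we also have $g_pD_qg_p^{-1}=D_{pq}\subseteq\gen{D_p,D_q}$. So $\Ll$ and all $g_p$ normalise $\Jl^+$, which is therefore normal in $\Jl$ by Lemma~\ref{lem:L}(3).

Fix $p$, and apply Lemma~\ref{lem:many} to the squares attached to the points $p,2p,3p,\dots$. Some $\gen{D,D_{np}}$ is elliptic. Conjugating by a homothety, we see that $\gen{D,D_p}$ is elliptic. This holds for all $p$, so Lemma~\ref{lem:diagonal} applies to every square of Lemma~\ref{lem:square2}. Together with \eqref{eq:conj}, it shows that all $\gen{D_p,D_q}$ are elliptic. We conclude by Lemma~\ref{lem:convex}(2).
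\end{proof}

\subsection{The group $\Glo$}

Since $\Jl^+$ is normal in $\Jl$, conjugation attaches to each pencil $\pi_{ZZ'}$ a well-defined group $\Jl^+_{ZZ'}$. It is conjugate to $\Jl^+$ under $\Hl$. Any birational map sending one such pencil to another conjugates the corresponding groups.

Likewise, the stabiliser of $Z_0$ in $P$ normalises $M$. So each non-real pair $Z=\alpha Z_0$, with $\alpha\in P$, has a well-defined group $M_Z=\alpha M\alpha^{-1}\subset\Hl$. By \eqref{eq:pencil}, any two pencils $\pi_{ZZ'}$ and $\pi_{ZZ''}$ differ by an element of $M_Z$.

\begin{lemma}\label{lem:corners}
Let $Z_1,Z_2,Z_3\subset\p^2$ be non-real pairs.
\begin{enumerate}
\item If $Z_1$ and $Z_2$ span distinct lines, then $(M_{Z_1},\Hl,M_{Z_2})$ is a corner.
\item If $Z_1\cup Z_2\cup Z_3$ lies on no conic, then $(\Jl^+_{Z_1Z_2},M_{Z_1},\Jl^+_{Z_1Z_3})$ is a corner.
\end{enumerate}
\end{lemma}
\begin{proof}
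(1) The group $M_{Z_i}\cap P$ contains all transvections whose axis is the line spanned by $Z_i$, and it is transitive on the other real lines. So $\gen{M_{Z_1},M_{Z_2}}$ contains all transvections, hence $P$, hence $\Hl$.

(2) We may assume that $Z_1=Z_0$. For $i=2,3$, let $u_i,v_i,\mu_i$ be attached to $Z_i$ as in \eqref{eq:pencil}. The circle group $\mu_i^{-1}R\mu_i$ lies in $M\cap\Jl^+_{Z_1Z_i}$, and we show that these two circles generate $M$.

After conjugation by $\mu_2$, their fixed points are $\{0,\infty\}$ and $\{u,v\}$, where $u=\mu_2(u_3)$ and $v=\mu_2(v_3)$. The value of $t\circ\mu_2$ at one point of $Z_3$ is $u\bar v$. As $Z_3$ lies on no member of $\pi_{Z_1Z_2}$, we get $u,v\in\CC^*$ and $u/v\notin\R$.

Let $\xi,\xi'\in\mathfrak{sl}_2(\CC)$ be generators of the two circles, with eigenvalues $\pm i$. They have no common eigenvector, so the real Lie algebra they generate is $\mathfrak{sl}_2(\CC)$ or a real form of it. The trace form is real on a real form, whereas $\operatorname{tr}(\xi\xi')=\pm2(u+v)/(u-v)\notin\R$. The claim follows.
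\end{proof}

Let $Z_1,Z_2,Z_3$ be as in (2). No three of the six points are collinear, so their blow-up is a smooth cubic surface. Contracting the six conics through five of the points gives a second morphism to $\p^2$, which blows up three non-real pairs $Z'_1,Z'_2,Z'_3$ lying on no conic. The resulting map $g$ from the second plane to the first is a \emph{standard quintic transformation} \cite{BM14}, and so is $g^{-1}$.

Denote by $\ell,e_i$ and $\ell',e_i'$ the classes of a line and of the exceptional divisors for the two morphisms, and put $e=e_1+e_2+e_3$. With a suitable numbering, $\ell'=5\ell-2e$ and $e_i'=4\ell-2e+e_i$. Hence $2\ell'-e_i'-e_j'=2\ell-e_i-e_j$, that is,
\begin{equation}\label{eq:quintic}
g\text{ sends }\pi_{Z_i'Z_j'}\text{ to }\pi_{Z_iZ_j}\text{ for all }i\neq j.
\end{equation}
In particular, $g\in P\Jlo P\subset\Glo$.

\begin{lemma}\label{lem:gp}
For every $p\in\CC\setminus\R$ there is a standard quintic transformation $g$ with $g_p\in\Hl g\Hl$.
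\end{lemma}
\begin{proof}
Take $Z_1=Z_0$, and take $Z_2$ and $\mu$ as in \eqref{eq:pencil}. Let $Z_3=\{w,\bar w\}$, where $w\notin Z_1\cup Z_2$ lies on the conic $t\circ\mu=p$. Since $p\neq\bar p$, the six points lie on no conic. Let $g$ be the associated quintic, normalised by an element of $P$ so that $Z_1'=Z_1$ and $Z_2'=Z_2$.

Consider the conic bundle obtained by blowing up $Z_1\cup Z_2$. On it, $g^{-1}$ is the elementary transformation at $w$ and $\bar w$, followed by an isomorphism. Over $\CC\setminus\{0,1\}$ this bundle is trivial, with fibre coordinate $\mu(\zeta)$.

Compose $\mu g\mu^{-1}\in\Jl$ on the right with a homothety, and with $\sigma$ if necessary, to obtain an element of $\Kl$. This element is a single elementary transformation over each of $p$ and $\bar p$, and an isomorphism over all other non-real points. Represent it by a matrix $F\in\Lambda$ that is not divisible by any non-constant real polynomial. Then $F$ vanishes at no non-real point, so the only non-real zeros of $\det F$ are simple zeros at $p$ and $\bar p$. Now use Lemma~\ref{lem:L}(3) and (1).
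\end{proof}

\begin{lemma}\label{lem:quintic}
If $g$ is a standard quintic transformation, then $\gen{\Hl,g\Hl g^{-1}}$ is elliptic and contained in $\gen{\Hl,\Jl^+}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:corners}, $\Hl$ lies in the group generated by the three $\Jl^+_{Z_i'Z_j'}$. By \eqref{eq:quintic}, $g\Hl g^{-1}$ then lies in the group generated by the three $\Jl^+_{Z_iZ_j}$. This proves the inclusion.

Put $Y_{ij}=\Fix(\Jl^+_{Z_iZ_j})=g\Fix(\Jl^+_{Z'_iZ'_j})$, which is non-empty by Proposition~\ref{prop:J}. By Lemmas~\ref{lem:corners} and~\ref{lem:convex}(3), a convex set meeting all three $Y_{ij}$ meets $\Fix(M_{Z_1})$ and $\Fix(M_{Z_2})$, and therefore $\Fix(\Hl)$. For the same reason it meets $g\Fix(\Hl)$.

Suppose that $\gen{\Hl,g\Hl g^{-1}}$ is not elliptic. Then there is a halfspace $\hh$ that contains $g\Fix(\Hl)$ and misses $\Fix(\Hl)$. Neither $\hh$ nor $\hh^*$ meets all three $Y_{ij}$, so each of them contains one. The third set meets $\hh$ or $\hh^*$. Replacing $(g,\hh)$ by $(g^{-1},g^{-1}\hh^*)$ if necessary and renumbering, we may assume that
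\[Y_{12}\subseteq\hh,\qquad Y_{13}\cap\hh\neq\emptyset,\qquad\Fix(\Hl)\subseteq\hh^*.\]
Then $\hh$ meets $\Fix(M_{Z_1})$ by Lemma~\ref{lem:corners}(2). So does $\hh^*$, because $M_{Z_1}\subset\Hl$. By Lemma~\ref{lem:convex}(4), $M_{Z_1}$ preserves $\hh$. It follows that $\hh$ contains $\Fix(\Jl^+_{Z_1Z})$ for every non-real pair $Z$ off the line spanned by $Z_1$.

Choose $\alpha_1,\alpha_2,\ldots\in P$ such that the pairs $W_n=\alpha_nZ_1$ span distinct lines, and put $\hh_n=\alpha_n\hh$. Let $m\neq n$. Then $\hh_m\cap\hh_n$ contains $\Fix(\Jl^+_{W_mW_n})$, and $\hh_m^*\cap\hh_n^*$ contains $\Fix(\Hl)$. The halfspace $\hh_n$ meets $\Fix(M_{W_n})$. The halfspace $\hh_m$ does not, for otherwise it would meet $\Fix(\Hl)$ by Lemma~\ref{lem:corners}(1). So $\hh_n\cap\hh_m^*\neq\emptyset$, and symmetrically $\hh_m\cap\hh_n^*\neq\emptyset$. The $\hh_n$ are pairwise transverse, contradicting (M3).
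\end{proof}

\begin{proposition}\label{prop:Gcirc}
If $\Gamma=\Glo$, then $\Gamma$ is elliptic.
\end{proposition}
\begin{proof}
Let $N=\gen{\Hl,\Jl^+}$, which is generated by $\Hl$ and the $D_p$. By Lemmas~\ref{lem:gp} and~\ref{lem:quintic}, the group $\gen{\Hl,g_p\Hl g_p^{-1}}$ is elliptic and contained in $N$. It contains $\gen{\Hl,D_p}$. The groups $\gen{D_p,D_q}$ are elliptic by Proposition~\ref{prop:J}. So $N$ is elliptic by Lemma~\ref{lem:convex}(2).

By Lemma~\ref{lem:L}, $\Glo$ is generated by $\Hl$ and the $g_p$. We have $g_pNg_p^{-1}\subseteq N$ for all $p$, so $N$ is normal in $\Glo$. The quotient is generated by the commuting images of the $g_p$. Each has order at most $2$, because an element of $\Hl$ conjugates $g_p$ to its inverse. The quotient is thus locally finite, and Lemma~\ref{lem:basic} applies.
\end{proof}

\section{A numerical description of $\Hl$}\label{sec:H}

Let $\Zl$ be the direct limit of the Picard groups of all real surfaces obtained from $\p^2$ by blow-ups, that is, the Picard--Manin lattice \cite{Man,CL13}. It has an orthogonal basis consisting of the class $\ell$ of a line, the exceptional classes $e_q$ of real points and the exceptional classes $e_Z$ of non-real pairs, infinitely near ones included. Their squares are $1$, $-1$ and $-2$. For $\lambda=d\ell-\sum m_qe_q-\sum m_Ze_Z$ we put
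\[\omega(\lambda)=3d-\sum m_q-2\sum m_Z,\qquad\chi(\lambda)=d-\sum m_q.\]
The group $\Birp$ acts on $\Zl$ by isometries. It preserves $\omega$, which is the intersection with the anticanonical class. The class $g\ell$ is the nef class of the linear system defining $g^{-1}$.

The following is a variant of Noether's inequality.

\begin{lemma}\label{lem:noether}
Suppose that $\lambda^2=1$, $\omega(\lambda)=3$, $\chi(\lambda)=1$, $d\geq2$, and that all $m_q,m_Z$ are non-negative. Then $\max m_q+2\max m_Z>d$.
\end{lemma}
\begin{proof}
We have $\sum m_q=\sum m_Z=d-1$. Hence
\[d^2-1=\sum m_q^2+2\sum m_Z^2\leq(d-1)(\max m_q+2\max m_Z).\qedhere\]
\end{proof}

Call a model \emph{reachable} if it is obtained from $S_0$ by a chain of transformations $S\dashrightarrow S_Z$ at non-real pairs. A reachable model is isomorphic to $\F_n$ with $n$ odd. The next lemma uses Castelnuovo's device of adding general base-points.

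\begin{lemma}\label{lem:chain}
A reachable model isomorphic to $\F_1$ is of the form $hS_0$ with $h\in\Hl$.
\end{lemma}
\begin{proof}
Let $S_0,\dots,S_m$ be a chain ending at the given model, with $S_i\simeq\F_{n_i}$. We use induction on $\max n_i$. A non-real pair meeting the exceptional section is contained in it, and then it raises $n_i$ by $2$. So if all $n_i$ equal $1$, all pairs are admissible and \eqref{eq:orbit} applies.

Otherwise, choose a non-real pair $Z$ on two fibres that are not affected by the chain, and outside the exceptional sections of all the $S_i$. Then $S_0,(S_0)_Z,\dots,(S_m)_Z,S_m$ is again a chain, and $(S_i)_Z\simeq\F_{\max(1,n_i-2)}$.
\end{proof}

Let $f=\ell-e_o$ be the class of a fibre. For a reachable model $S\simeq\F_n$ with exceptional section $\Sigma$, put
\[\ell_S=\Sigma+\tfrac{n+1}2f,\qquad e_S=\ell_S-f.\]
The class $\ell_S$ is the only class on $S$ with $\ell_S^2=\ell_S\cdot f=1$. The classes $\ell_S$, $e_S$ and the exceptional classes over $S$ form an orthogonal basis of $\Zl$, in which we count $e_S$ among the real points. For $S=S_0$ this is the original basis.

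Passing from $S$ to $S_Z$ replaces $\ell_S,e_S,e_Z$ by
\[\ell_S+(f-e_Z),\qquad e_S+(f-e_Z),\qquad e_Z+2(f-e_Z),\]
and leaves the other vectors unchanged. Both $\omega$ and $\chi$ vanish on $f-e_Z$. By induction, they are given by the same formulas in the basis of every reachable model. So Lemma~\ref{lem:noether} holds in each of these bases.

\begin{proposition}\label{prop:chi}
For $g\in\Birp$ we have
\[g\in\Hl\iff\chi\circ g=\chi\iff\chi(g\ell)=1.\]
\end{proposition}
\begin{proof}
The form $\chi$ is invariant under $P$. It is invariant under $\sigma$ because $\sigma S_0$ is reachable. So it remains to show that $\chi(g\ell)=1$ implies $g\in\Hl$.

Choose $g$ in its coset $\Hl g$ so that $\lambda=g\ell$ has minimal degree $d$, and suppose that $d\geq2$. The maximum of the $m_q$ is attained at a proper point of $\p^2$, which we may assume to be $o$. Put $\kappa=\lambda\cdot f=d-m_o\geq1$. By Lemma~\ref{lem:noether}, some non-real pair has multiplicity $>\kappa/2$.

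Let $S$ be any reachable model. As $\lambda$ is nef, the multiplicities of the proper points of a fibre add up to at most $\kappa$. By the proximity inequalities, every point on or infinitely near $S$ has multiplicity at most $\kappa$, and two conjugate points lying over the same fibre have multiplicity at most $\kappa/2$. So a non-real pair of multiplicity $>\kappa/2$ lies over a non-real pair $Z\subset S$ on two distinct fibres, with $m_Z>\kappa/2$. In that case
\[\lambda\cdot\ell_{S_Z}=\lambda\cdot\ell_S+\kappa-2m_Z<\lambda\cdot\ell_S.\]
These numbers are positive integers. Starting from $S_0$, we thus arrive at a reachable model $S\simeq\F_n$ with $\lambda\cdot\ell_S<d$, over which all non-real pairs have multiplicity at most $\kappa/2$.

If $n=1$, then $\ell_S=h\ell$ for some $h\in\Hl$, by Lemma~\ref{lem:chain}. So $h^{-1}g$ has degree $<d$, against minimality.

If $n\geq3$, then $\lambda\cdot e_S=\lambda\cdot\Sigma+\frac{n-1}2\kappa\geq\kappa$. So in the basis of $S$, the class $\lambda$ has degree $\lambda\cdot e_S+\kappa\geq2$, and its largest real multiplicity is $\lambda\cdot e_S$. As all $2m_Z$ are at most $\kappa$, this contradicts Lemma~\ref{lem:noether}.

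Hence $d=1$ and $g\in P\subset\Hl$.
\end{proof}

\begin{corollary}\label{cor:edge}
If $g\in\Birp$ and $gPg^{-1}\subseteq\Hl$, then $g\in\Hl$.
\end{corollary}
\begin{proof}
Any $g\in\Birp$ sends all but finitely many basis vectors of $\Zl$ to basis vectors of the same type. So there is a unique $c(g)\in\Zl\otimes\Q$ with $\chi(g\lambda)-\chi(\lambda)=c(g)\cdot\lambda$ for all $\lambda$. We have $c(gh)=h^{-1}c(g)+c(h)$, so $\omega\circ c\colon\Birp\to\Q$ is a homomorphism. It is trivial, because the abelianisation of $\Birp$ is a torsion group.

If $gPg^{-1}\subseteq\Hl$, then $\chi\circ g$ is $P$-invariant, and so is $c(g)$. Since $P$ has no finite orbit on $\p^2(\CC)$, the class $c(g)$ is a multiple of $\ell$. As $\omega(\ell)=3$, we get $c(g)=0$. Proposition~\ref{prop:chi} gives $g\in\Hl$.
\end{proof}

\section{Proofs of the main results}

Let $\Tl$ be the Bass--Serre tree of \eqref{eq:Z}.

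\begin{proof}[Proof of Theorem~\ref{thm:median} and Corollary~\ref{cor:universal}]
The three real groups are treated in Propositions~\ref{prop:H}, \ref{prop:Gstar} and~\ref{prop:Gcirc}. If $k$ is algebraically closed, then $\Bir_k(\p^2)=\gen{P,\tau}$ by the Noether--Castelnuovo theorem, and Proposition~\ref{prop:tau} applies. This proves the theorem and one implication of the corollary. The other implication follows from the action on $\Tl$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
The stated condition is $\chi(g^{-1}\ell)=1$, so this is Proposition~\ref{prop:chi} for $g^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use two standard facts on actions without inversion on simplicial trees \cite{Bass}, \cite[\S I.6]{Ser}. A group does not split if and only if, in every such action, each of its elements fixes a vertex. And if each element of a group fixes a vertex, then the group fixes a vertex or an end. By the first fact and Theorem~\ref{thm:median}, none of $\Gls,\Glo,\Hl$ splits.

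By Corollary~\ref{cor:edge}, $\Hl$ fixes exactly one edge of $\Tl$. So it fixes no end of $\Tl$, and no vertex other than the two with stabilisers $\Gls$ and $\Glo$.

(1) Let $\Tl'$ be the Bass--Serre tree of $A*_CB$. By Theorem~\ref{thm:median}, $\Gls$ fixes a vertex or an end $v_*$ of $\Tl'$, and $\Glo$ fixes a vertex or an end $v_\circ$. These are distinct, because $\Birp$ fixes no vertex and no end of $\Tl'$. Let $\gamma$ be the segment, ray or line joining them. Every element of $\Hl$ fixes $v_*$, $v_\circ$ and some vertex, so it fixes $\gamma$ pointwise. Hence $\Hl$ lies in a conjugate of $C$.

(3) If one of $A,B,C$ does not split, it fixes a vertex or an end of $\Tl$. It contains a conjugate of $\Hl$ by (1), so it fixes a vertex. Thus in all cases we may assume, after conjugation, that $C$ lies in $\Gls$ or $\Glo$. We treat $C\subseteq\Glo$; the other case is symmetric.

Let $e$ be the edge of $\Tl'$ with stabiliser $C$. If $ge$ is an edge of $\gamma$, then $\Hl\subseteq gCg^{-1}\subseteq g\Glo g^{-1}$. So $\Hl$ fixes the vertex $g\Glo$ of $\Tl$, and $g\in\Glo$. All edges of $\gamma$ are therefore in the $\Glo$-orbit of $e$.

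On the other hand, an element of $\Glo$ fixes the vertex $v_\circ$, or a subray of $\gamma$ if $v_\circ$ is an end. It cannot send an edge of $\gamma$ to a different edge of $\gamma$. So $\gamma$ is a single edge $ge$ with $g\in\Glo$. Conjugating by $g$ and exchanging the factors if necessary, we obtain
\[\Gls\subseteq A,\qquad\Glo\subseteq B,\qquad\Hl\subseteq C\subseteq\Glo.\]
The subgroups $\gen{\Gls,C}\subseteq A$ and $\Glo\subseteq B$ both contain $C$, and together they generate $A*_CB$. By the normal form theorem they are equal to $A$ and $B$. In particular $C\neq\Glo$. The normal form theorem for \eqref{eq:Z} gives $\gen{\Gls,C}=\Gls*_\Hl C$.

(2) If neither $A$ nor $B$ splits, then each fixes a vertex of $\Tl$, as above. These vertices are distinct, so $C$ fixes an edge of $\Tl$. This also holds if $C$ is conjugate to a subgroup of $\Hl$. Normalise the amalgam as in (3). Then $\Hl\subseteq C$, so the edge fixed by $C$ is the one fixed by $\Hl$. Hence $C=\Hl$ and $\{A,B\}=\{\Gls,\Glo\}$.
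\end{proof}

\begin{remark}\label{rmk:sharp}
The hypotheses of Theorems~\ref{thm:main} and~\ref{thm:median} are needed.

(a) Every subgroup $C$ with $\Hl\subseteq C\subsetneq\Glo$ gives a non-trivial amalgam $(\Gls*_\Hl C)*_C\Glo$. For a non-zero proper subgroup $V\subset\bigoplus_{(0,1]}\Z/2\Z$, take $C_V=\Glo\cap\Phi^{-1}(V)$. Since $\Phi(C_V)=V$, we obtain uncountably many pairwise non-conjugate amalgams.

(b) There are amalgams not listed in Theorem~\ref{thm:main}(3). Let $C'$ be the group of all $g\in\Gls$ with $\chi\circ g\equiv\chi\pmod4$. It does not contain $\tau$, because $\chi(\tau\ell)=-1$. Consider a quintic map with six real double base-points $q_1,\dots,q_6$ in general position. It is a product of three quadratic maps with real proper base-points, so it lies in $\Gls$. Up to a type-preserving permutation of the basis, it acts on $\Zl$ by $\lambda\mapsto\lambda+(\lambda\cdot\beta)\beta$, where $\beta=2\ell-\sum e_{q_i}$. As $\chi(\beta)=-4$, it lies in $C'\setminus\Hl$. So $\Hl\subsetneq C'\subsetneq\Gls$, and
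\[\Birp=(\Gls*_\Hl C_V)*_C(C'*_\Hl\Glo),\qquad C=C'*_\Hl C_V,\]
is a non-trivial amalgam in which $C$ fixes no vertex of $\Tl$.

(c) Theorem~\ref{thm:median} fails in infinite rank. In the coordinates of Proposition~\ref{prop:Gstar}, the map $w\mapsto w(1+s^2)/(2+s^2)$ lies in $\Hl$, and its iterates have unboundedly many base-points. It therefore has unbounded orbits on the blow-up complex of Lonjou and Urech \cite{LU21}, which is an infinite-dimensional CAT(0) cube complex.

(d) One cannot ask for a global fixed point in Theorem~\ref{thm:median}. Through $\Phi$, the group $\Glo$ is the union of a strictly increasing sequence of subgroups. So it acts on a tree without a fixed point \cite[\S I.6.1]{Ser}.
\end{remark}

\end{document}
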